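\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\sd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fd}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Optimal Wasserstein rates for mean field fluctuations]{Optimal Wasserstein rates for fluctuations of mean field diffusions and application to Coulomb and Riesz potentials beyond square integrability}
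\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple the fluctuation process $\rho^N=\sqrt N(\mu^N-\mu)$ of $N$ mean field diffusions on $\T^d$ with the solution $\rho$ of the limiting linear SPDE. For drifts with two bounded flat derivatives and bounded relative entropy, the expected distance in $H^{-s}(\T^d)$ is, up to the initial error, $O(N^{-1/2})$ if $s>d$ and $O(N^{1/2-s/d})$ if $d/2<s<d$. Both orders are optimal, and the same bounds hold for whole trajectories in $H^{-s-1}(\T^d)$. Under the hypotheses of Cecchin and Nikolaev, this turns their weak error estimate into a Wasserstein estimate on path space. For the 2D vortex model and for repulsive potentials $|x|^{-\alpha}$, $\alpha\le d-2$, we obtain rates that are uniform in time. The Gaussian limit holds for $\alpha<2d/3$, beyond the square integrable range $\alpha<d/2$, and in particular for the Coulomb potential in dimensions four and five.
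\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the particle system
\begin{equation}\label{eq:ps}
\mathrm dX^i_t=b(t,X^i_t,\mu^N_t)\dd t+\sigma\dd B^i_t,\qquad i=1,\dots,N,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
on $\T^d=\R^d/\mathbb Z^d$, with $\sigma>0$ and independent Brownian motions $B^i$. Put $\nu=\sigma^2/2$. For large $N$ the empirical measure is close to a solution of the Fokker--Planck equation
\begin{equation}\label{eq:fp}
\partial_t\mu_t=\nu\Delta\mu_t-\nabla\cdot\big(b(t,\cdot,\mu_t)\mu_t\big).
\end{equation}
The next order is described by the fluctuation process $\rho^N_t=\sqrt N(\mu^N_t-\mu_t)$. Its expected limit solves
\begin{equation}\label{eq:spde}
\partial_t\rho_t=\nu\Delta\rho_t+L_t\rho_t-\sigma\nabla\cdot(\sqrt{\mu_t}\,\xi),
\end{equation}
where $L_t$ is the linearization at $\mu_t$ of the transport term in \eqref{eq:fp} and $\xi$ is a space-time white noise.

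This paper addresses two questions. How close can $\rho^N$ and $\rho$ be placed on one probability space? How singular can the interaction be for the Gaussian limit to hold?

\subsection{Related works on fluctuations}

Convergence in law of $\rho^N$ is classical for regular drifts \cite{TH,FM}. Wang, Zhao and Zhu \cite{WZZ} extended it to the vortex model, using the entropy bounds of Jabin and Wang \cite{JW}.

Our starting point is the theorem of Cecchin and Nikolaev \cite[Theorem 2.11]{CN}. For $\lambda>3d/2$, a drift with two bounded flat derivatives, and $\Phi$ with bounded first and second derivatives on $H^{-\lambda-2}$, it states that
\begin{equation}\label{eq:CN}
\sup_{t\le T}\big|\E\Phi(\rho^N_t)-\E\Phi(\rho_t)\big|\le C[\Phi]_{C^2}\Big(N^{-1/2}+W_{H^{-\lambda-2}}(\rho^N_0,\rho_0)\Big).
\end{equation}
Here $W_E$ is the $1$-Wasserstein distance between laws on $E$. They obtain the same rate for the vortex model. For the Coulomb potential they obtain $N^{-1/2}\log N$ if $d=2$ and $N^{-1/6}$ if $d=3$, and they leave $d>3$ open.

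The other quantitative results that we know concern finitely many observables. Bernou and Duerinckx \cite{BD} and Bourguin and Spiliopoulos \cite{BS} prove estimates that are uniform in time for real valued observables of regular systems; the latter have the rate $N^{-1/2}$ in Wasserstein distance. Hao, Zhang and Zhao \cite{HZZ} treat finite dimensional projections for singular kinetic systems.

For repulsive potentials $|x|^{-\alpha}$, the modulated free energy method \cite{BJW,CRS} bounds the total relative entropy by $CN^{\alpha/d}$. In the range $\alpha<d/2$, where the potential is square integrable, Wang and Zhao \cite{WZ} and Delgadino, Gvalani and Rosenzweig \cite{DGR} recently improved this to $O(1)$ and proved Gaussian limits for finitely many linear statistics. In \cite{WZ} the rate is $N^{-1/2}$, at a fixed time and for $C^2$ tests. Both works rest on a uniform bound for a partition function, which fails when $\alpha\ge d/2$ \cite{DJ,DGR}. It is remarked in \cite{WZ} that their method gives $N$-dependent bounds on that partition function for the Coulomb potential in $d\ge4$. Companion work on quantitative central limit theorems is announced in \cite{DGR}; we have not seen it. We know of no earlier Gaussian limit for \eqref{eq:ps} with $\alpha\ge d/2$.

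\subsection{Our contribution}

Under the hypotheses of \eqref{eq:CN} we prove
\begin{equation}\label{eq:intro}
W_{C([0,T];H^{-\lambda-2})}(\rho^N,\rho)\le C\Big(N^{-1/2}+W_{H^{-\lambda-2}}(\rho^N_0,\rho_0)\Big).
\end{equation}
Thus $\Phi$ need only be Lipschitz, and it may depend on the whole trajectory. We also reach every space $H^{-s}$, $s>d/2$, that is, every Sobolev space containing the Dirac masses. The rate at a fixed time is
\[
N^{-1/2}\quad\text{if }s>d,\qquad\qquad N^{1/2-s/d}\quad\text{if }d/2<s<d,
\]
and neither order can be improved (Theorem \ref{thm:main}, Corollary \ref{cor:bounded} and Proposition \ref{prop:opt}).

For singular interactions and i.i.d.\ initial data with a smooth positive density, Theorems \ref{thm:vortex} and \ref{thm:riesz} give the following bounds on $\sup_{t\ge0}W_{H^{-s}}(\rho^N_t,\rho_t)$ when $s>d$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
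\begin{tabular}{l|l}
Interaction & Rate\\\hline
Vortex model; Riesz with $\alpha<d/2$, including Coulomb in $d=2,3$ & $N^{-1/2}$\\
Riesz with $\alpha=d/2$, including Coulomb in $d=4$ & $N^{-1/2}\log N$\\
Riesz with $d/2<\alpha<2d/3$, including Coulomb in $d=5$ & $N^{3/2-d/\alpha}$
\end{tabular}
\end{center}
Throughout, $\alpha\le d-2$. The same rates hold on path space over bounded time intervals.

We build the noise of \eqref{eq:spde} from the Brownian motions of the particles, rotating them at each time so that the two covariances match as well as possible. Comparing martingales through square roots of their covariances is a known device; see in particular Eldan, Mikulincer and Zhai \cite{EMZ}. Its usual bounds involve the inverse of the limiting covariance, which is unbounded here. Lemma \ref{lem:cov} removes this difficulty and holds uniformly over all densities $\mu$.

The second ingredient is Lemma \ref{lem:onesided}, a version of the large deviation estimate \cite[Theorem 4]{JW} for kernels that are bounded only from below. It gives an entropy bound of order $N^{2-d/\alpha}$ when $\alpha>d/2$. This is $o(\sqrt N)$ exactly when $\alpha<2d/3$.

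\subsection{Perspectives}

We do not determine the logarithmic correction at $s=d$, and we do not prove that the rates for $\alpha\ge d/2$ are optimal. We expect that for $\alpha\ge2d/3$ the repulsion of pairs at distance $N^{-1/\alpha}$ makes a correction of the centering $\mu_t$ necessary, but this is only a conjecture. The whole space, common noise and potentials with $\alpha>d-2$ are not treated.

\subsection{Organization of the paper}

Section \ref{sec:setting} contains the assumptions and the main result. The coupling is constructed in Section \ref{sec:coupling}. The main result and its optimality are proved in Section \ref{sec:proof}. Section \ref{sec:appl} is devoted to the singular models. The appendix collects standard inequalities and the regularity of \eqref{eq:fp}.

\section{Setting and main result}\label{sec:setting}

\subsection{Notation}

Let $(e_j)_{j\ge1}$ be the real trigonometric orthonormal basis of $L^2(\T^d)$, with $-\Delta e_j=\lambda_je_j$ and $0=\lambda_1<\lambda_2\le\cdots$. Then $|e_j|\le\sqrt2$, and $\lambda_j\asymp j^{2/d}$ for $j\ge2$. The norm of $H^r=H^r(\T^d)$ is given by
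\[
\|f\|_r^2=\sum_j(1+\lambda_j)^r\la f,e_j\ra^2,\qquad r\in\R .
\]
A \emph{multiplier} is an operator $\Lambda e_j=\Lambda(\lambda_j)e_j$, where $\Lambda(\cdot)$ is a bounded nonnegative function with $\Lambda(0)=0$. We write $S^\Lambda_t=e^{t(\nu\Delta-\Lambda)}$ and $S_t=S_t^0$. For $q\ge s$,
\begin{equation}\label{eq:smooth}
\|S^\Lambda_tf\|_{-s}\le C\big(1+t^{-\frac{q-s}2}\big)\|f\|_{-q},\qquad
\|S^\Lambda_tf\|_{-s}\le Ct^{-\frac{q-s}2}e^{-ct}\|f\|_{-q}\ \text{ if }\la f,1\ra=0 .
\end{equation}

The flat derivative of a function $F$ on $\mathcal P(\T^d)$ satisfies
\[
F(m')-F(m)=\int_0^1\Big\la m'-m,\fd F\big((1-r)m+rm',\cdot\big)\Big\ra\dd r .
\]
The total variation norm is $\|\cdot\|_{TV}$ and the relative entropy is $\cH$. The law of $(X^1_t,\dots,X^N_t)$ is $f^N_t$. The symbols $\E_\mu$ and $\P_\mu$ refer to i.i.d.\ points $x_1,\dots,x_N$ with law $\mu$, whose empirical measure is also written $\mu^N$. Constants $c,C$ never depend on $N$.

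Finally, for $x\ge1$,
\[
\varepsilon_s(x)=\begin{cases}x^{-1/2},&s>d,\\ x^{-1/2}\log^{3/2}(ex),&s=d,\\ x^{1/2-s/d},&d/2<s<d.\end{cases}
\]

\subsection{Assumptions}

Fix $s>d/2$ and $T>0$.

\begin{assumption}[Existence]\label{ass:ex}
System \eqref{eq:ps} has a weak solution on a filtered space $(\Omega,(\cF_t),\P)$. Equation \eqref{eq:fp} has a weakly continuous distributional solution consisting of probability densities. Either $b$ is bounded with bounded flat derivative, or $b(t,x,m)=K*m(x)$ with one of the kernels of Section \ref{sec:appl}. In the latter case $K(0)=0$ and $\fd b(t,x,m,v)=K(x-v)$.
\end{assumption}

For smooth $\varphi$ set
\begin{align*}
F^\varphi_t(m)&=\la m,b(t,\cdot,m)\cdot\nabla\varphi\ra,\\
L^*_t\varphi(v)&=b(t,v,\mu_t)\cdot\nabla\varphi(v)+\int\fd b(t,x,\mu_t,v)\cdot\nabla\varphi(x)\,\mu_t(\mathrm dx),\\
\la R^N_t,\varphi\ra&=\sqrt N\Big(F^\varphi_t(\mu^N_t)-F^\varphi_t(\mu_t)-\la\mu^N_t-\mu_t,L_t^*\varphi\ra\Big).
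\end{align*}
It\^o's formula gives
\begin{equation}\label{eq:ito}
\mathrm d\la\rho^N_t,\varphi\ra=\big(\la\rho^N_t,\nu\Delta\varphi+L_t^*\varphi\ra+\la R^N_t,\varphi\ra\big)\dd t+\mathrm dM^N_t(\varphi),
\end{equation}
where $M^N_t(\varphi)=\sigma N^{-1/2}\sum_i\int_0^t\nabla\varphi(X^i_r)\cdot\mathrm dB^i_r$.

\begin{assumption}[Linearized drift]\label{ass:lin}
We have $\|L^*_t\varphi\|_s\le C\|\varphi\|_{s+1}$ for $t\le T$. Its adjoint $L_t$ therefore maps $H^{-s}$ to $H^{-s-1}$.
\end{assumption}

\begin{assumption}[Mean field limit]\label{ass:mf}
There are $h_N\in[1,N]$ and $q<s+2$ such that
\[
\sup_{t\le T}\cH(f^N_t|\mu_t^{\otimes N})\le Ch_N,\qquad\sup_{t\le T}\E\|R^N_t\|_{-q}\le \frac{Ch_N}{\sqrt N}.
\]
\end{assumption}

Finite entropy implies that $X^i_t$ has a density, so the choice of a version of $L_t^*\varphi\in H^s$ plays no role in \eqref{eq:ito}. For regular drifts the bound on the remainder follows from the bound on the entropy.

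\begin{lemma}\label{lem:bounded}
Let Assumption \ref{ass:ex} hold. Suppose that $b$, $\fd b$ and $\frac{\delta^2b}{\delta m^2}$ are bounded, and that $\sup_N\sup_{t\le T}\cH(f^N_t|\mu_t^{\otimes N})<\infty$. Then Assumption \ref{ass:mf} holds with $h_N=1$ and $q=s+1$.
\end{lemma}

The proof is in \S\ref{sec:rem}.

\subsection{Gaussian noise and solution to the SPDE}

A \emph{Gaussian noise} is a continuous $H^{-s-1}$-valued $(\cF_t)$-martingale $M$ with $M_0=0$ and
\begin{equation}\label{eq:noise}
\big[M(\varphi),M(\psi)\big]_t=\sigma^2\int_0^t\la\mu_r,\nabla\varphi\cdot\nabla\psi\ra\dd r .
\end{equation}
Since the brackets are deterministic, $M$ is Gaussian and independent of $\cF_0$. It has the law of the noise in \cite[\S2.3]{CN}.

\begin{definition}
A solution to \eqref{eq:spde} is an adapted process with paths in $C([0,T];H^{-s-1})\cap L^1(0,T;H^{-s})$ such that, for a Gaussian noise $M$ and every $j$,
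\[
\la\rho_t,e_j\ra=\la\rho_0,e_j\ra+\int_0^t\la\rho_r,\nu\Delta e_j+L^*_re_j\ra\dd r+M_t(e_j).
\]
\end{definition}

Stochastic convolutions are defined coefficient by coefficient. If $y$ is a real continuous martingale with $y_0=0$ and $a\ge0$, integration by parts gives
\begin{equation}\label{eq:sup}
\sup_{t\le T}\Big|\int_0^te^{-a(t-r)}\dd y_r\Big|\le2\sup_{t\le T}|y_t| .
\end{equation}

\begin{lemma}\label{lem:wp}
Let Assumptions \ref{ass:ex} and \ref{ass:lin} hold. Given $M$ and an $\cF_0$-measurable $\rho_0$ with $\E\|\rho_0\|_{-s-1}<\infty$, equation \eqref{eq:spde} has a unique solution. Its law depends only on the law of $\rho_0$, and $\E\int_0^T\|\rho_t\|_{-s}\dd t<\infty$. If $\E\|\rho_0\|_{-s}<\infty$, then $\sup_{t\le T}\E\|\rho_t\|_{-s}<\infty$.
\end{lemma}

\begin{proof}
The equation is equivalent to
\begin{equation}\label{eq:mild}
\rho_t=S_t\rho_0+(\mathcal T\rho)_t+\zeta_t,\qquad(\mathcal Tf)_t=\int_0^tS_{t-r}L_rf_r\dd r,\qquad\zeta_t=\int_0^tS_{t-r}\dd M_r .
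\end{equation}
The coefficients $\la\zeta_t,e_j\ra$ have bounded variances, so $\sup_t\E\|\zeta_t\|_{-s}^2<\infty$. By \eqref{eq:sup} and Doob's inequality, $\zeta$ is continuous in $H^{-s-1}$. By \eqref{eq:smooth}, $S_\cdot\rho_0\in L^1(0,T;H^{-s})$ and
\begin{equation}\label{eq:volterra}
\|(\mathcal Tf)_t\|_{-s}\le C\int_0^t\big(1+(t-r)^{-1/2}\big)\|f_r\|_{-s}\dd r .
\end{equation}
Hence $\mathcal T$ is a contraction on $L^1(0,T;H^{-s})$ with weight $e^{-\beta t}$ for large $\beta$, and $I-\mathcal T$ is invertible on that space. Moreover $\mathcal T$ maps it boundedly into $C([0,T];H^{-s-1})$. This gives a unique solution, which is an adapted linear function of $(\rho_0,M)$. The last claim follows from \eqref{eq:volterra} and the singular Gronwall lemma.
\end{proof}

For $s=\lambda+1$ this is, by uniqueness, the solution considered in \cite{CN}.

\subsection{Main result}

\begin{theorem}[Main result]\label{thm:main}
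Let $s>d/2$ and let Assumptions \ref{ass:ex}--\ref{ass:mf} hold. Put
\[
\delta_N=\varepsilon_s(N/h_N)+h_N/\sqrt N .
\]
Let $\rho_0$ be $\cF_0$-measurable with $\E\|\rho_0\|_{-s-1}<\infty$. On an extension of the probability space there is a solution $\rho$ to \eqref{eq:spde}, starting from $\rho_0$, with the following properties.
\begin{enumerate}
\item[(a)] $\displaystyle\sup_{t\le T}\E\|\rho^N_t-\rho_t\|_{-s}\le C\big(\delta_N+\E\|\rho^N_0-\rho_0\|_{-s}\big)$.
\item[(b)] If $q\le s+1$, then $\displaystyle\E\sup_{t\le T}\|\rho^N_t-\rho_t\|_{-s-1}\le C\big(\delta_N+\E\|\rho^N_0-\rho_0\|_{-s-1}\big)$.
\item[(c)] Suppose that the assumptions hold on $[0,\infty)$ with fixed constants and that $\la\rho_0,1\ra=0$. Suppose also that $\|L_t+\Lambda\|_{H^{-s}\to H^{-s-1}}\to0$ as $t\to\infty$ for some multiplier $\Lambda$. Then {\rm(a)} holds with the supremum over all $t\ge0$.
\end{enumerate}
\end{theorem}

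Any coupling of the two initial laws can be realized by adding an independent uniform variable to $\cF_0$. Together with Lemma \ref{lem:bounded} this gives the following.

\begin{corollary}\label{cor:bounded}
Under Assumption \ref{ass:lin} and the hypotheses of Lemma \ref{lem:bounded},
\begin{align*}
\sup_{t\le T}W_{H^{-s}}(\rho^N_t,\rho_t)&\le C\big(\varepsilon_s(N)+W_{H^{-s}}(\rho^N_0,\rho_0)\big),\\
W_{C([0,T];H^{-s-1})}(\rho^N,\rho)&\le C\big(\varepsilon_s(N)+W_{H^{-s-1}}(\rho^N_0,\rho_0)\big).
\end{align*}
\end{corollary}

Assumptions 2.1--2.4 of \cite{CN} imply these hypotheses with $s=\lambda+1>d$. This proves \eqref{eq:intro}, which contains \eqref{eq:CN}. Convergence in law of the processes follows whenever the initial term tends to zero, with no tightness or Markov hypothesis.

For independent initial data the initial term has the same order. Let $\mathcal G_{\mu_0}$ be the law of the centered Gaussian field with covariance $\la\mu_0,\varphi\psi\ra-\la\mu_0,\varphi\ra\la\mu_0,\psi\ra$.

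\begin{proposition}[Initial condition]\label{prop:init}
Let the $X^i_0$ be i.i.d.\ with a positive density $\mu_0\in C^k(\T^d)$, where $k\ge s>d/2$ is an integer. If $\rho_0\sim\mathcal G_{\mu_0}$, then $W_{H^{-s}}(\rho^N_0,\rho_0)\le C\varepsilon_s(N)$.
\end{proposition}

\begin{proposition}[Optimality]\label{prop:opt}
Let $s>d/2$ and $t\in(0,T]$.
\begin{enumerate}
\item[(i)] Suppose that Assumptions \ref{ass:ex} and \ref{ass:lin} hold with some exponent $s_0\in(d/2,d/2+1)$, that $\E\|\rho_0\|_{-s_0}<\infty$, and that $\inf_{r\le T,x}\mu_r(x)>0$. Then $W_{H^{-s}}(\rho^N_t,\rho_t)\ge cN^{1/2-s/d}$ for large $N$.
\item[(ii)] If $b=0$, the $X_0^i$ are i.i.d.\ uniform and $\rho_0\sim\mathcal G_1$, then $W_{H^{-s}}(\rho^N_t,\rho_t)\ge cN^{-1/2}$ for large $N$.
\end{enumerate}
\end{proposition}

\section{Coupling of the noises}\label{sec:coupling}

\noindent\emph{This section uses only Assumption \ref{ass:ex} and the entropy bound of Assumption \ref{ass:mf}.}

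\subsection{Empirical covariance matrices}

For nonnegative symmetric $n\times n$ matrices $A,B$, let $\sd(A,B)$ be the $2$-Wasserstein distance between the Gaussian laws $\mathcal N(0,A)$ and $\mathcal N(0,B)$. By \cite{OP},
\begin{equation}\label{eq:bures}
\sd(A,B)^2=\Tr A+\Tr B-2\Tr\big(B^{1/2}AB^{1/2}\big)^{1/2}.
\end{equation}
Adding an independent Gaussian vector, or applying the matrix $I+P$ with $P$ symmetric, shows that
\begin{equation}\label{eq:moves}
\sd(A,A+B)^2\le\Tr B,\qquad\sd\big(A,(I+P)A(I+P)\big)^2\le\Tr(PAP).
\end{equation}
Given $\omega_1,\dots,\omega_n>0$, put
\[
w=\sum_{j\le n}\omega_j,\qquad z(x)=(\omega_je_j(x))_{j\le n}\in\R^n,\qquad Q(m)=\int zz^\top\dd m .
\]

\begin{lemma}\label{lem:cov}
There are universal constants $c,C>0$ such that, for every probability density $\mu$ and all $N$, $n$ and $(\omega_j)$,
\[
\E_\mu\exp\Big(\frac{cN}{w^2}\,\sd\big(Q(\mu^N),Q(\mu)\big)^2\Big)\le C .
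\]
\end{lemma}

\begin{proof}
Write $Q=Q(\mu)$. It is positive definite, because a nonzero trigonometric polynomial vanishes only on a null set. On symmetric matrices consider the Hilbert norm
\[
\|E\|_Q^2=\int_0^\infty\Tr\big(e^{-\tau Q}Ee^{-\tau Q}E\big)\dd\tau .
\]
Up to a factor, this is the Riemannian metric of $\sd$ at $Q$; see \cite{BJL}.

\emph{Step 1.} If $Q+E\ge0$, then
\begin{equation}\label{eq:lyap}
\sd(Q+E,Q)\le\sqrt2\,\|E\|_Q .
\end{equation}
Indeed, $P=\int_0^\infty e^{-\tau Q}Ee^{-\tau Q}\dd\tau$ solves $PQ+QP=E$. Hence
\[
(I+P)Q(I+P)=Q+E+PQP,\qquad\Tr(PQP)=\tfrac12\Tr(PE)=\tfrac12\|E\|_Q^2 .
\]
By \eqref{eq:moves}, both $Q$ and $Q+E$ lie within distance $\|E\|_Q/\sqrt2$ of $(I+P)Q(I+P)$.

\emph{Step 2.} The function $J(x)=\|z(x)z(x)^\top\|_Q^2$ satisfies
\begin{equation}\label{eq:J}
\int J\dd\mu\le w^2 .
\end{equation}
To see this, let $D=\operatorname{diag}(\omega_j)$. Then $|D^{-1/2}z|^2=\sum_j\omega_je_j^2\le2w$, and the Cauchy--Schwarz inequality gives
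\[
J=\int_0^\infty\big(z^\top e^{-\tau Q}z\big)^2\dd\tau\le2w\int_0^\infty\big|D^{1/2}e^{-\tau Q}z\big|^2\dd\tau .
\]
Integrating against $\mu$, we get
\[
\int J\dd\mu\le2w\int_0^\infty\Tr\big(DQe^{-2\tau Q}\big)\dd\tau=w\Tr D=w^2 .
\]

\emph{Step 3.} Fix $u\ge1$ and let $A=\{J\le w^2N/u\}$. By \eqref{eq:J}, $\mu(A^c)\le u/N$. Put $E=\int_Azz^\top\dd(\mu^N-\mu)$. It is an average of i.i.d.\ centered matrices, whose norms $\|\cdot\|_Q$ are at most $2w\sqrt{N/u}$ and have second moment at most $w^2$. By Bernstein's inequality \eqref{eq:bernstein},
\[
\|E\|_Q\le Cw\sqrt{u/N}
\]
outside an event of probability $2e^{-u}$. Since $\E_\mu e^{N\mu^N(A^c)}\le e^{(e-1)u}$, we also have $\mu^N(A^c)\le3u/N$ outside an event of probability $e^{-u}$.

The matrices $Q(\mu^N)$ and $Q+E$ are obtained from $\int_Azz^\top\dd\mu^N$ by adding $\int_{A^c}zz^\top\dd\mu^N$ and $\int_{A^c}zz^\top\dd\mu$, respectively. In particular $Q+E\ge0$. As $|z|^2\le2w^2$, \eqref{eq:moves} and \eqref{eq:lyap} yield
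\[
\sd(Q(\mu^N),Q)\le w\sqrt{2\mu^N(A^c)}+w\sqrt{2\mu(A^c)}+\sqrt2\,\|E\|_Q .
\]
Therefore $\P_\mu\big(N\sd(Q(\mu^N),Q)^2>Cw^2u\big)\le3e^{-u}$ for all $u\ge1$, and the claim follows.
\end{proof}

\subsection{Construction of the Gaussian noise}

\begin{proposition}\label{prop:coupling}
On an extension of the probability space there is a Gaussian noise $M$ such that, for every multiplier $\Lambda$, the process $\Xi^\Lambda_t=\int_0^tS^\Lambda_{t-r}\dd(M^N-M)_r$ satisfies
\[
\sup_{t\le T}\E\|\Xi^\Lambda_t\|_{-s}^2\le C\varepsilon_s(N/h_N)^2,\qquad\E\sup_{t\le T}\|\Xi^\Lambda_t\|_{-s-1}^2\le CT\,\varepsilon_s(N/h_N)^2 .
\]
The constant depends only on $d$, $s$, $\sigma$ and the constant in the entropy bound. The construction does not depend on $T$.
\end{proposition}

\begin{proof}
Take $n=\lfloor N/h_N\rfloor$ and $\omega_j=j^{-\theta}$, where
\[
\theta\in(1,s/d)\ \text{ if }s>d,\qquad\theta=1\ \text{ if }s=d,\qquad\theta\in(s/d,1)\ \text{ if }s<d .
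\]

\emph{Step 1: the rotation.} Let $Q_t=Q(\mu_t)$, and let $\Sigma_t$ be the $n\times N$ matrix with columns $N^{-1/2}z(X^i_t)$. Thus $\Sigma_t\Sigma_t^\top=Q(\mu^N_t)$. Take a singular value decomposition $Q_t^{1/2}\Sigma_t=UDV^\top$, with $U$ orthogonal and $V^\top V=I_n$, and set $O_t=UV^\top$. By \eqref{eq:bures},
\begin{equation}\label{eq:O}
O_tO_t^\top=I_n,\qquad\|\Sigma_t-Q_t^{1/2}O_t\|_{HS}=\sd\big(Q(\mu^N_t),Q_t\big).
\end{equation}
The relations \eqref{eq:O} define a closed set of triples $(\Sigma,Q,O)$ with nonempty compact sections in $O$. We may therefore choose $O_t$ as a Borel function of $(\Sigma_t,Q_t)$, and it is then predictable.

For each coordinate $\ell\le d$, let $\mathbf B^\ell=(B^{i,\ell})_{i\le N}$ and
\[
(Z^\ell_k(t))_{k\le n}=\int_0^tO_r\dd\mathbf B^\ell_r .
\]
Extend the space by independent Brownian motions $Z^\ell_k$, $k>n$. By L\'evy's theorem, all the $Z^\ell_k$ are independent $(\cF_t)$-Brownian motions.

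\emph{Step 2: the noise.} The components $u_1(t),\dots,u_n(t)$ of $Q_t^{-1/2}z$ are orthonormal in $L^2(\mu_t)$. Apply the Gram--Schmidt procedure to $e_{n+1},e_{n+2},\dots$ to extend them to an orthonormal sequence $(u_k(t))_{k\ge1}$. For a trigonometric polynomial $\varphi$ define
\[
Y^\ell_t(\varphi)=\sum_k\int_0^t\la\mu_r,\varphi u_k(r)\ra\dd Z^\ell_k(r),\qquad Y^{N,\ell}_t(\varphi)=\frac1{\sqrt N}\sum_i\int_0^t\varphi(X^i_r)\dd B^{i,\ell}_r .
\]
The first sum is finite, and $[Y^\ell(\varphi),Y^\ell(\psi)]_t=\int_0^t\la\mu_r,\varphi\psi\ra\dd r$. Hence $M(\varphi)=\sigma\sum_\ell Y^\ell(\partial_\ell\varphi)$ satisfies \eqref{eq:noise}. By Doob's inequality it defines a continuous martingale in $H^{-s-1}$. Likewise $M^N(\varphi)=\sigma\sum_\ell Y^{N,\ell}(\partial_\ell\varphi)$.

Let $y^\ell_j=(Y^{N,\ell}-Y^\ell)(e_j)$ and $\mathrm d[y_j^\ell]_t=v^\ell_j(t)\dd t$. By construction,
\[
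\big(\omega_jy^\ell_j(t)\big)_{j\le n}=\int_0^t(\Sigma_r-Q_r^{1/2}O_r)\dd\mathbf B^\ell_r .
\]
From \eqref{eq:O}, Lemma \ref{lem:cov} and the entropy inequality \eqref{eq:dv} we get
\begin{equation}\label{eq:v}
\sum_{j\le n}\omega_j^2\,\E v^\ell_j(t)\le\frac{Cw^2h_N}N\le\frac{Cw^2}n .
\end{equation}
Moreover $v^\ell_j(t)\le2\la\mu^N_t+\mu_t,e_j^2\ra\le8$ for every $j$.

\emph{Step 3: the convolution.} Since $\partial_\ell$ commutes with $S^\Lambda_t$, It\^o's isometry gives
\[
\E\|\Xi^\Lambda_t\|_{-s}^2\le C\sum_\ell\sum_{j\ge2}j^{-2s/d}\int_0^t\lambda_je^{-2\nu\lambda_j(t-r)}\,\E v^\ell_j(r)\dd r .
\]
The indices $j>n$ contribute at most $Cn^{1-2s/d}$. Now consider the indices $j\le n$ with $2^p\le j<2^{p+1}$, where $p\ge1$. For these, $\lambda_je^{-2\nu\lambda_j\tau}\le C\lambda_{2^p}e^{-2\nu\lambda_{2^p}\tau}$, and the integral of the right side over $\tau>0$ is bounded. By \eqref{eq:v}, the sum of $\E v_j^\ell(r)$ over these indices is at most $C2^{2p\theta}w^2/n$. Thus
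\begin{equation}\label{eq:blocks}
\E\|\Xi^\Lambda_t\|_{-s}^2\le\frac{Cw^2}n\sum_{1\le2^p\le n}2^{2p(\theta-s/d)}+Cn^{1-2s/d}.
\end{equation}
If $s>d$, both $w$ and the sum are bounded. If $s=d$, both are $O(\log(en))$. If $s<d$, they are $O(n^{1-\theta})$ and $O(n^{2\theta-2s/d})$. In each case the right side of \eqref{eq:blocks} is at most $C\varepsilon_s(n)^2\le C\varepsilon_s(N/h_N)^2$.

Finally, \eqref{eq:sup} and Doob's inequality give
\[
\E\sup_{t\le T}\|\Xi^\Lambda_t\|_{-s-1}^2\le C\sum_\ell\sum_{j\ge2}j^{-2s/d}\int_0^T\E v^\ell_j(r)\dd r .
\]
The same decomposition bounds this by $CT$ times the right side of \eqref{eq:blocks}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Comparison of the equations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be driven by the noise of Proposition \ref{prop:coupling}, and put $D=\rho^N-\rho$. Note that $\|\rho^N_t\|_{-s}\le C\sqrt N$. We may assume $q\ge s+1$, since increasing $q$ weakens Assumption \ref{ass:mf}. Subtract the equation for $\rho$ from \eqref{eq:ito} and apply variation of constants to each coefficient. For any multiplier $\Lambda$ this gives
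\begin{equation}\label{eq:D}
D_t=S^\Lambda_tD_0+\int_0^tS^\Lambda_{t-r}(L_r+\Lambda)D_r\dd r+\Xi^\Lambda_t+\int_0^tS^\Lambda_{t-r}R^N_r\dd r .
\end{equation}
Since $q-s<2$, \eqref{eq:smooth} and Proposition \ref{prop:coupling} bound the expected $H^{-s}$ norm of the last two terms by $C\delta_N$.

(a) Take $\Lambda=0$. The function $y(t)=\E\|D_t\|_{-s}$ is integrable, and by \eqref{eq:volterra}
\[
y(t)\le y(0)+C\delta_N+C\int_0^t\big(1+(t-r)^{-1/2}\big)y(r)\dd r .
\]
The singular Gronwall lemma gives the claim.

(b) Again take $\Lambda=0$. We have $\int_0^T\|S_tD_0\|_{-s}\dd t\le C\|D_0\|_{-s-1}$. Inverting $I-\mathcal T$ on $L^1(0,T;H^{-s})$, we obtain
\[
\E\int_0^T\|D_t\|_{-s}\dd t\le C\big(\delta_N+\E\|D_0\|_{-s-1}\big).
\]
The semigroup is a contraction on $H^{-s-1}$, so \eqref{eq:D} also gives
\[
\sup_{t\le T}\|D_t\|_{-s-1}\le\|D_0\|_{-s-1}+C\int_0^T\|D_r\|_{-s}\dd r+\sup_{t\le T}\|\Xi^0_t\|_{-s-1}+\int_0^T\|R^N_r\|_{-s-1}\dd r .
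\]
Take expectations and use Proposition \ref{prop:coupling} and $q=s+1$.

(c) Both $(L_r+\Lambda)D_r$ and $R^N_r$ have zero mass. Put $a(r)=\|L_r+\Lambda\|_{H^{-s}\to H^{-s-1}}$. The second bound in \eqref{eq:smooth} gives, with constants independent of $t$,
\[
y(t)\le y(0)+C\delta_N+C\int_0^t(t-r)^{-1/2}e^{-c(t-r)}a(r)y(r)\dd r .
\]
Choose $T_0$ such that $C\sup_{r\ge T_0}a(r)\int_0^\infty\tau^{-1/2}e^{-c\tau}\dd\tau\le\frac12$. Then, for every $T$,
\[
\sup_{[0,T]}y\le y(0)+C\delta_N+C\sup_{[0,T_0]}y+\tfrac12\sup_{[0,T]}y .
\]
By (a), the last supremum is finite and $\sup_{[0,T_0]}y\le C(\delta_N+y(0))$. This proves (c).
\end{proof}

\subsection{The remainder for bounded flat derivatives}\label{sec:rem}

For a nonlinear drift, Taylor's formula evaluates the second flat derivative at a random measure, so estimates for a fixed two-body kernel do not apply directly. We instead replace $\mu$ by the particles one at a time, as in \cite{CST,JT}.

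\begin{lemma}\label{lem:taylor}
Let $F$ have a bounded flat derivative with $\big|\fd F(m',v)-\fd F(m,v)\big|\le\|m'-m\|_{TV}$. There are universal constants $c,C>0$ such that, for every $\mu$,
\[
\E_\mu\exp\Big(cN\Big|F(\mu^N)-F(\mu)-\Big\la\mu^N-\mu,\fd F(\mu,\cdot)\Big\ra\Big|\Big)\le C .
\]
\end{lemma}

\begin{proof}
After subtracting an affine function, we may assume $F(\mu)=0$ and $\fd F(\mu,\cdot)=0$. We use throughout that
\begin{equation}\label{eq:taylor}
\Big|F(m')-F(m)-\Big\la m'-m,\fd F(m,\cdot)\Big\ra\Big|\le\tfrac12\|m'-m\|_{TV}^2 .
\end{equation}
Define
\[
m_i=\mu+\frac1N\sum_{k\le i}(\delta_{x_k}-\mu)\in\mathcal P(\T^d),\qquad D_i(v)=\Big\la\delta_v-\mu,\fd F(m_i,\cdot)\Big\ra .
\]
Then $|D_i|\le4$ and $\la\mu,D_i\ra=0$. Telescoping with \eqref{eq:taylor} gives
\begin{equation}\label{eq:tele}
\Big|NF(\mu^N)-\sum_{i=1}^ND_{i-1}(x_i)\Big|\le2 .
\end{equation}

We claim that $|\E_\mu D_i(v)|\le12N^{-1/2}$. Let $\eta=N^{-1/2}$. In the same telescoping sum the first order terms have mean zero, so for any fixed $\bar m\in\mathcal P(\T^d)$,
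\[
\big|\E_\mu F((1-\eta)m_i+\eta\bar m)-F((1-\eta)\mu+\eta\bar m)\big|\le2/N .
\]
Thus the difference quotient
\[
\Theta(m)=\eta^{-1}\big[F((1-\eta)m+\eta\delta_v)-F((1-\eta)m+\eta\mu)\big]
\]
satisfies $|\E_\mu\Theta(m_i)-\Theta(\mu)|\le4/(\eta N)$. By \eqref{eq:taylor}, $|\Theta(m_i)-D_i(v)|\le4\eta$ and $|\Theta(\mu)|\le4\eta$. The claim follows.

Changing one point $x_k$ changes $D_i(v)$ by at most $4/N$. McDiarmid's inequality \eqref{eq:mcd} and the claim give a universal $c_1>0$ with $\E_\mu e^{c_1ND_i(v)^2}\le2$.

Let $|\theta|\le1/8$ and $4\theta^2\le c_1$. Since $e^u\le1+u+u^2$ for $|u|\le1$, the variable
\[
\exp\sum_{i=1}^N\big(2\theta D_{i-1}(x_i)-4\theta^2\la\mu,D_{i-1}^2\ra\big)
\]
has mean at most one. The Cauchy--Schwarz and Jensen inequalities then give
\[
\Big(\E_\mu e^{\theta\sum_iD_{i-1}(x_i)}\Big)^2\le\E_\mu e^{4\theta^2\sum_i\la\mu,D_{i-1}^2\ra}\le\sup_{i,v}\E_\mu e^{4\theta^2ND_i(v)^2}\le2 .
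\]
Use both signs of $\theta$ and \eqref{eq:tele}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bounded}]
The flat derivative of $F^\varphi_t$ is
\[
b(t,v,m)\cdot\nabla\varphi(v)+\int\fd b(t,x,m,v)\cdot\nabla\varphi(x)\,m(\mathrm dx).
\]
It equals $L^*_t\varphi(v)$ at $m=\mu_t$. It is Lipschitz in $m$ for the total variation norm, with constant $C\|\nabla\varphi\|_\infty$. By Lemma \ref{lem:taylor},
\[
\sqrt N|\la R^N_t,e_j\ra|\le C\lambda_j^{1/2}Y_j,
\]
where $Y_j\ge0$ is a function of the configuration with $\E_{\mu_t}e^{Y_j}\le C$. Hence $N\|R^N_t\|_{-s-1}^2\le C\sum_j(1+\lambda_j)^{-s}Y_j^2$. The weights are summable, and Lemma \ref{lem:sum} concludes the proof.
\end{proof}

\subsection{Independent initial data}

\begin{proof}[Proof of Proposition \ref{prop:init}]
First let $\mu_0=1$, and run \eqref{eq:ps} with $b=0$. The particles stay i.i.d.\ uniform, so the entropy vanishes and $\rho^N_t$ has the law of $\rho^N_0$. The law $\mathcal G_1$ is invariant for \eqref{eq:spde}, whose nonconstant modes are independent Ornstein--Uhlenbeck processes with stationary variance one. Start from an independent $\rho_0\sim\mathcal G_1$. Then \eqref{eq:D} reads $D_t=S_tD_0+\Xi^0_t$, and Proposition \ref{prop:coupling} gives
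\[
W_{H^{-s}}(\rho^N_0,\rho_0)\le e^{-\nu\lambda_2t}\,\E\|D_0\|_{-s}+C\varepsilon_s(N).
\]
Let $t\to\infty$.

For general $\mu_0$, consider the Knothe--Rosenblatt map. Its $\ell$-th coordinate is the integral from $0$ to $x_\ell$ of the conditional density of that coordinate given $x_1,\dots,x_{\ell-1}$. It is a $C^k$ diffeomorphism of $\T^d$ that sends $\mu_0$ to Lebesgue measure. Let $\Theta$ be its inverse. The map $\varphi\mapsto\varphi\circ\Theta$ is bounded on $L^2$ and on $H^k$, hence on $H^s$. Its adjoint is therefore bounded on $H^{-s}$. This adjoint sends the fluctuation field of uniform points to that of points with law $\mu_0$, and it sends $\mathcal G_1$ to $\mathcal G_{\mu_0}$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
(i) We use that $\mu_t+\rho^N_t/\sqrt N$ is nonnegative, while the Gaussian field obeys no such constraint. Fix a nonzero $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$. For an integer $n$ and $k\in\{0,\dots,n-1\}^d$, let $\varphi_k(x)=\chi(nx-k)$.

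The supports are disjoint, so $\|\sum_k\pm\varphi_k\|_r\le Cn^r$ for any choice of signs. This is clear for integers $r\ge0$ and follows by interpolation for real $r\ge0$. By duality,
\begin{equation}\label{eq:dual}
\sum_k|\la f,\varphi_k\ra|\le Cn^r\|f\|_{-r}.
\end{equation}
Writing $u_-=\max(-u,0)$, define
\[
\Phi(f)=\sum_k\big(\la f,\varphi_k\ra+\sqrt N\la\mu_t,\varphi_k\ra\big)_- .
\]
By \eqref{eq:dual}, $\Phi$ is $Cn^s$-Lipschitz on $H^{-s}$. Moreover $\Phi(\rho^N_t)=0$.

Choose $r\ge0$ with $s_0-1<r<d/2$. Since $s_0+1-r<2$, \eqref{eq:mild}, \eqref{eq:smooth} and Lemma \ref{lem:wp} give $\E\|\rho_t-\zeta_t\|_{-r}<\infty$. The variable $\la\zeta_t,\varphi_k\ra$ is centered Gaussian, with variance
\[
2\nu\int_0^t\la\mu_\tau,|\nabla S_{t-\tau}\varphi_k|^2\ra\dd\tau\ge(\inf\mu)\big(\|\varphi_k\|_{L^2}^2-\|S_t\varphi_k\|_{L^2}^2\big)\ge cn^{-d}-Cn^{-2d}.
\]
Using \eqref{eq:dual} and $\sum_k\varphi_k\le1$, we obtain for large $n$
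\[
\E\Phi(\rho_t)\ge c_1n^{d/2}-\sqrt N-Cn^r .
\]
Take $n=\lceil AN^{1/d}\rceil$ with $A$ large. Then $\E\Phi(\rho_t)\ge c_1n^{d/2}/2$ for large $N$. Dividing by the Lipschitz constant proves (i).

(ii) Let $\varphi(x)=\cos2\pi x_1+\cos4\pi x_1$. Its first three moments under Lebesgue measure are $0$, $1$ and $3/4$. Therefore
\[
\E\sin\la\rho^N_t,\varphi\ra=\operatorname{Im}\Big(1-\frac1{2N}-\frac{\mathrm i}{8N^{3/2}}+O(N^{-2})\Big)^N=-\frac{e^{-1/2}}{8\sqrt N}+O(N^{-1}).
\]
On the other hand $\E\sin\la\rho_t,\varphi\ra=0$, and $f\mapsto\sin\la f,\varphi\ra$ is Lipschitz on $H^{-s}$.
\end{proof}

\section{Applications}\label{sec:appl}

Let $d\ge2$, $0\le\alpha\le d-2$, $\kappa>0$ and $\gamma=(d-\alpha)/2\ge1$. Let $p_\tau$ be the kernel of $e^{\tau\Delta}$ on $\T^d$. The periodic Riesz potential is
\begin{equation}\label{eq:g}
g=\frac\kappa{\Gamma(\gamma)}\int_0^\infty\tau^{\gamma-1}(p_\tau-1)\dd\tau,\qquad\text{so that}\qquad g*e_j=\kappa\lambda_j^{-\gamma}e_j\quad(j\ge2).
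\end{equation}
It is even, has mean zero and is smooth away from the origin. Near the origin it differs by a smooth function from a positive multiple of $|x|^{-\alpha}$, or of $-\log|x|$ if $\alpha=0$. The Coulomb potential corresponds to $\alpha=d-2$.

We have $-\Delta g\ge-C$ in the sense of measures. Indeed, $-\Delta g$ equals $\kappa(\delta_0-1)$ if $\gamma=1$, and it is given by \eqref{eq:g} with $\gamma-1$ in place of $\gamma$ otherwise.

We take $b(t,x,m)=K*m(x)$ with one of the kernels
\[
K=\nabla^\perp g,\quad d=2\quad\text{(vortex model)},\qquad\qquad K=-\nabla g\quad\text{(repulsive Riesz model)}.
\]

\begin{assumption}[Singular models]\label{ass:sing}
The $X^i_0$ are i.i.d.\ with a positive density $\mu_0\in C^\infty(\T^d)$, and $\rho_0\sim\mathcal G_{\mu_0}$.
\end{assumption}

This assumption is in force for the rest of the section.

\subsection{Preliminaries}\label{sec:prelim}

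By Lemma \ref{lem:fp}, the solution $\mu_t$ is smooth, is bounded above and away from zero uniformly in time, and converges exponentially to $1$ in every $C^k$. Since $K*1=0$, the operator $L_tf=-\nabla\cdot(f\,K*\mu_t+\mu_t\,K*f)$ satisfies
\[
(L_t+\Lambda)f=-\nabla\cdot\big(f\,K*(\mu_t-1)+(\mu_t-1)\,K*f\big),\qquad\Lambda f=(\nabla\cdot K)*f .
\]
Here $\Lambda$ is a multiplier: it is zero for the vortex model, and $\Lambda(\lambda_j)=\kappa\lambda_j^{1-\gamma}$ for $j\ge2$ in the Riesz model. As $K\in L^1$, Assumption \ref{ass:lin} and the decay required in Theorem \ref{thm:main}(c) hold for every $s$.

\emph{Truncation.} Let $\chi$ be smooth, concave and nondecreasing, with $\chi(u)=u$ for $u\le1$ and $\chi$ constant on $[2,\infty)$. Put $g_n=n\chi(g/n)$ and $g_\infty=g$, and let $K_n$ be the corresponding kernel. For finite $n$ the function $g_n$ is smooth, and $\min(g,n)\le g_n\le g$. Also $g_n\to g$ and $K_n\to K$ in $L^1$.

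Fix $C_0\ge1$ such that $G_n:=g_n+C_0\ge1$ for all $n\ge1$, and write $G=G_\infty$. The function $\nabla g_n$ vanishes where $g\ge2n$, and $G\le2G_n$ elsewhere. Therefore, uniformly in $n\le\infty$,
\begin{equation}\label{eq:dom}
|x||K_n(x)|\le CG_n(x),\qquad\text{and}\qquad|x||K_n(x)|\le C\ \text{ if }\alpha=0 .
\end{equation}

\emph{Well-posedness.} We recall the classical energy argument; compare \cite{Os,Ta}. Let $X^{(n)}$ solve the system with kernel $K_n$, and let $V_n=\frac1N\sum_{i<j}g_n(x_i-x_j)$. Up to the first time $\tau_n$ at which some $g(X^i-X^j)$ is at least $n$, the process $X^{(n)}$ solves the singular system. The drift of that system is either $-\nabla V_\infty$ or orthogonal to $\nabla V_\infty$, and $\Delta V_\infty\le CN$ away from collisions. It\^o's formula gives $\E V_\infty(X_{t\wedge\tau_n})\le C_{N,t}$. Since $g$ is bounded below, $\P(\tau_n\le t)\le C_{N,t}/n$.

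Thus \eqref{eq:ps} has a unique global strong solution, and almost surely $X^{(n)}_t=X_t$ for all large $n$. The law $f^{(n)}_t$ of $X^{(n)}_t$ is smooth and positive.

\emph{The remainder.} For a symmetric kernel $k$, defined off the diagonal, and a density $\mu$, let $k_\mu(x)=\int k(x,y)\mu(\mathrm dy)$ and
\[
\cU[k]=\frac1N\sum_{i<j}k(x_i,x_j)-\sum_ik_\mu(x_i)+\frac N2\la\mu,k_\mu\ra .
\]
A function on $\T^d$ is identified with the kernel obtained by evaluating it at $x-y$. We write $\cU_t$ when $\mu=\mu_t$. Note that $\cU[1]=-\frac12$ and $\E_\mu\cU[k]=-\frac12\la\mu,k_\mu\ra$. Put
\[
k^\varphi_n(x,y)=K_n(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y)),\qquad k^\varphi=k^\varphi_\infty .
\]
Since $K$ is odd, $L^*_t\varphi=(k^\varphi)_{\mu_t}$. Symmetrizing the double sum in $F^\varphi_t(\mu^N_t)$ gives
\begin{equation}\label{eq:R}
\la R^N_t,\varphi\ra=\frac{\cU_t[k^\varphi]}{\sqrt N},\qquad\text{while}\qquad|k^\varphi_n(x,y)|\le C\|\nabla^2\varphi\|_\infty|x-y||K_n(x-y)| .
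\end{equation}

\subsection{A one-sided large deviation estimate}

For bounded kernels the next lemma is \cite[Theorem 4]{JW}, of which a martingale proof was given in \cite{LLN}. For nonnegative kernels we add to the martingale a convex functional of the potential generated by the points already revealed.

\begin{lemma}\label{lem:onesided}
There are universal constants $\delta_0,C>0$ with the following property. Let $\mu$ be a probability density, and let $k$ be symmetric with $k\ge-\delta_0$ and $\sup_x\int|k(x,y)|\mu(\mathrm dy)\le\delta_0$. Then
\[
\log\E_\mu e^{-\cU[k]}\le C\Big(1+\sup_x\int\min\big(k^2,N|k|\big)(x,y)\,\mu(\mathrm dy)\Big).
\]
\end{lemma}

\begin{proof}
Let $\psi(u)=\sqrt{1+u^2}-1$. This function is convex, with $|\psi'|\le1$, $\psi''\le1$, $\psi(u)\le u^2$ and $\psi(2u)\le4\psi(u)$. One has
\begin{gather*}
\psi'(u)^2\le2\psi(u),\qquad\psi(u+v)\le2\psi(u)+2\psi(v),\\
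\psi(u+v)\le\psi(u)+\psi'(u)v+2\min(v^2,|v|).
\end{gather*}
There is also a constant $C_1\ge1$ such that $e^u\le1+u+C_1\psi(u)$ for all $u\le2$. Set $A=6C_1$, $\delta=1/A$ and $\delta_0=\delta/4$.

The centered kernel $\bar k(x,y)=k(x,y)-k_\mu(x)-k_\mu(y)+\la\mu,k_\mu\ra$ satisfies
\[
\bar k\ge-\delta,\qquad\int|\bar k(x,y)|\mu(\mathrm dy)\le\delta,\qquad\int\bar k(x,y)\mu(\mathrm dy)=0 .
\]
Moreover, $\cU[k]$ differs from $\bar U=\frac1N\sum_{i<j}\bar k(x_i,x_j)$ by at most $2\delta_0$. Let
\[
\bar h=\sup_x\int\min(\bar k^2,N|\bar k|)(x,y)\,\mu(\mathrm dy).
\]
Since $|\bar k|\le|k|+3\delta_0$, it suffices to prove that $\E_\mu e^{-\bar U}\le e^{2A\bar h}$.

For $0\le j\le N$ define
\[
\phi_j=\frac1N\sum_{i\le j}\bar k(x_i,\cdot),\qquad P_j=\int\psi(\phi_j)\dd\mu,\qquad Z_j=-\sum_{i\le j}\phi_{i-1}(x_i)+A(N-j)P_j .
\]
Then $Z_0=0$ and $Z_N=-\bar U$. Also $\phi_j\ge-\delta$ and $\la\mu,\phi_j\ra=0$. The function
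\[
\xi_j(x)=\int\psi'(\phi_j(y))\,\bar k(x,y)\,\mu(\mathrm dy)
\]
satisfies $|\xi_j|\le\delta$ and $\la\mu,\xi_j\ra=0$. By Schur's test,
\[
\la\mu,\xi_j^2\ra\le\delta^2\la\mu,\psi'(\phi_j)^2\ra\le2\delta^2P_j .
\]

The Taylor bound for $\psi$ gives $P_{j+1}-P_j\le\xi_j(x_{j+1})/N+2\bar h/N^2$. Hence
\[
Z_{j+1}-Z_j\le D_j(x_{j+1})-AP_j+\frac{2A\bar h}N,\qquad D_j=-\phi_j+\frac{N-j-1}NA\xi_j .
\]
The function $D_j$ depends only on $x_1,\dots,x_j$, has $\mu$-mean zero, and is at most $\delta+A\delta\le2$. Therefore
\[
\log\int e^{D_j}\dd\mu\le C_1\int\psi(D_j)\dd\mu\le2C_1\big(P_j+2A^2\delta^2P_j\big)=AP_j .
\]
So $\exp(Z_j-2A\bar hj/N)$ is a supermartingale, which proves the claim.
\end{proof}

\subsection{Vortex model}

If $|k|\le1$, Lemma \ref{lem:onesided} applied to $\pm\delta_0k$ gives $\E_\mu e^{\delta_0|\cU[k]|}\le C$. Let $k_j$ be such kernels, and let $w_j\ge0$ with $\sum_jw_j=1$. By Lemma \ref{lem:sum}, for every law $f$ on $(\T^2)^N$,
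\begin{equation}\label{eq:bddk}
\E_f\Big(\sum_jw_j\,\cU[k_j]^2\Big)^{1/2}\le C\big(\cH(f|\mu^{\otimes N})+1\big).
\end{equation}

The entropy of the vortex model is bounded uniformly in $N$ and $t$ by \cite{JW,GLM}. We include the short derivation. Let $H_n(t)=\cH(f^{(n)}_t|\mu_t^{\otimes N})$ and $\varphi_t=\log\mu_t$. Since $K_n$ and $K$ are divergence free,
\[
H_n'(t)\le-\int f^{(n)}_t\sum_i\Big(\frac1N\sum_{j\ne i}K_n(x_i-x_j)-K*\mu_t(x_i)\Big)\cdot\nabla\varphi_t(x_i).
\]
The function $(k^{\varphi_t})_{\mu_t}=K*\mu_t\cdot\nabla\varphi_t$ has $\mu_t$-mean zero. So the right side equals $-\E\,\cU_t[k_n^{\varphi_t}]+o(1)$, where $o(1)\to0$ as $n\to\infty$, for fixed $N$ and uniformly in $t$. By \eqref{eq:dom}, \eqref{eq:R} and \eqref{eq:bddk},
\[
H_n'\le C\|\nabla^2\varphi_t\|_\infty(H_n+1)+o(1).
\]
The coefficient is integrable on $[0,\infty)$. Gronwall's lemma and lower semicontinuity of the entropy give $\sup_{N,t}\cH(f^N_t|\mu_t^{\otimes N})<\infty$.

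\begin{theorem}\label{thm:vortex}
Consider the vortex model under Assumption \ref{ass:sing}. For every $s>1$ there is a coupling of $\rho^N$ and $\rho$ such that
\[
\sup_{t\ge0}\E\|\rho^N_t-\rho_t\|_{-s}\le C\varepsilon_s(N).
\]
If $s>2$, then also $\E\sup_{t\le T}\|\rho^N_t-\rho_t\|_{-s-1}\le C_TN^{-1/2}$ for every $T$.
\end{theorem}

\begin{proof}
By \eqref{eq:R}, $N\|R^N_t\|_{-q}^2\le C\sum_j(1+\lambda_j)^{2-q}\,\cU_t[k_j]^2$ with kernels $|k_j|\le1$. For $q>3$ the weights are summable, and \eqref{eq:bddk} gives Assumption \ref{ass:mf} with $h_N=1$. We may take $q<s+2$, and $q\le s+1$ if $s>2$. Apply Theorem \ref{thm:main} and Proposition \ref{prop:init}.
\end{proof}

\subsection{Repulsive Coulomb and Riesz potentials}

Set
\begin{equation}\label{eq:h}
h_N=\begin{cases}1,&\alpha<d/2,\\1+\log N,&\alpha=d/2,\\N^{2-d/\alpha},&\alpha>d/2.\end{cases}
\end{equation}
Splitting the integral at $|x|=N^{-1/\alpha}$ when $\alpha>0$, we find
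\begin{equation}\label{eq:hint}
\int_{\T^d}\min(G^2,NG)\dd x\le Ch_N .
\end{equation}

The proof of the next lemma splits $g$ with the heat kernel and dominates $k^\varphi$ by the potential. Both steps are used in \cite{WZ} for $\alpha<d/2$; the domination also appears in \cite{BJW}.

\begin{lemma}\label{lem:energy}
Let $\mu$ be a bounded probability density, and let $f$ be a law on $(\T^d)^N$ with $H=\cH(f|\mu^{\otimes N})<\infty$. There are constants $n_0$ and $C$, depending on $\mu$ only through a bound for $\|\mu\|_\infty$, such that the following holds for $n_0\le n\le\infty$.
\begin{enumerate}
\item[(i)] $\E_f\,\cU[g_n]_-\le\frac\nu2H+Ch_N$.
\item[(ii)] If $k_j$ are symmetric kernels with $|k_j(x,y)|\le G_n(x-y)$, and $w_j\ge0$ with $\sum_jw_j=1$, then
\[
\E_f\Big(\sum_jw_j\,\cU[k_j]^2\Big)^{1/2}\le\E_f\,\cU[g_n]_++C(H+h_N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g^\flat$ be the part of the integral \eqref{eq:g} over $\tau\ge\tau_0$. It is smooth and has nonnegative Fourier coefficients, so
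\[
\cU[g^\flat]=\frac N2\iint g^\flat(x-y)\,(\mu^N-\mu)^{\otimes2}(\mathrm dx,\mathrm dy)-\frac12g^\flat(0)\ge-\frac12g^\flat(0).
\]
The function $g-g^\flat$ has mean zero and is at least $-\eta$, where $\eta=\kappa\tau_0^\gamma/\Gamma(\gamma+1)$. For $n\ge n_0:=1+\|g^\flat\|_\infty$, the function $g^\sharp=g_n-g^\flat$ satisfies $-\eta\le g^\sharp\le g-g^\flat$. Hence $\|g^\sharp\|_{L^1}\le2\eta$ and $|g^\sharp|\le CG$.

Choose $\tau_0$ so small that Lemma \ref{lem:onesided} applies to $\frac2\nu g^\sharp$. With \eqref{eq:hint} this gives
\[
\log\E_\mu\exp\big(\tfrac2\nu\,\cU[g^\sharp]_-\big)\le Ch_N .
\]
The entropy inequality \eqref{eq:dv} now yields (i).

(ii) The kernels $G_n\pm k_j$ lie between $0$ and $2G$. So Lemma \ref{lem:onesided} applies to $c(G_n\pm k_j)$ for a small constant $c$. Consequently
\[
Y_j=\max\big(0,\,-\cU[G_n+k_j],\,-\cU[G_n-k_j]\big)
\]
satisfies $\log\E_\mu e^{cY_j}\le Ch_N$. By linearity and $\cU[1]<0$,
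\[
|\cU[k_j]|\le\cU[G_n]+Y_j\le\cU[g_n]_++Y_j .
\]
Apply Minkowski's inequality and Lemma \ref{lem:sum}.
\end{proof}

We insert these bounds into the modulated free energy computation of Bresch, Jabin and Wang \cite{BJW}. For $\alpha<d/2$ and bounded time intervals, the resulting entropy bound is that of \cite{WZ,DGR}.

\begin{proposition}\label{prop:entropy}
For the Riesz model, $\displaystyle\sup_{t\ge0}\big(\cH(f^N_t|\mu_t^{\otimes N})+\E\,\cU_t[g]_+\big)\le Ch_N$.
\end{proposition}

\begin{proof}
Fix $N$, and write $f=f^{(n)}_t$ and $H_n=\cH(f|\mu_t^{\otimes N})$. Until the last step, $\E$ denotes integration against $f$. The symbol $o(1)$ refers to $n\to\infty$ and is uniform on bounded time intervals. Put
\[
\pi_t=\nu\log\mu_t+g*\mu_t,\qquad\Psi_t=-\sum_i\pi_t(x_i)+\frac N2\la\mu_t,g*\mu_t\ra,
\]
and
\[
\mathcal E(t)=\int f\,(\nu\log f+V_n+\Psi_t)=\nu H_n+\E\,\cU_t[g_n]+o(1).
\]
By Lemma \ref{lem:energy}(i), there is a constant $C_2$ with
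\begin{equation}\label{eq:coerc}
\tfrac\nu2H_n+\E\,\cU_t[g_n]_++h_N\le\mathcal E(t)+C_2h_N+o(1).
\end{equation}

We have $\partial_tf=\nabla\cdot(fv)$ with $v=\nabla(\nu\log f+V_n)$. Since $-v\cdot(v+\nabla\Psi)\le\nabla\Psi\cdot(v+\nabla\Psi)$, integration by parts gives
\begin{align*}
\mathcal E'&=-\int f\,v\cdot(v+\nabla\Psi)+\int f\,\partial_t\Psi\\
&\le\int f\,\big(|\nabla\Psi|^2-\nu\Delta\Psi+\nabla V_n\cdot\nabla\Psi+\partial_t\Psi\big).
\end{align*}
The terms on the right are computed from
\[
|\nabla\Psi|^2-\nu\Delta\Psi=\sum_i(|\nabla\pi|^2+\nu\Delta\pi)(x_i),\qquad\nabla V_n\cdot\nabla\Psi=\frac1N\sum_{i<j}k_n^\pi(x_i,x_j),
\]
and from the equation $\partial_t\mu=\nabla\cdot(\mu\nabla\pi)$, which yields
\[
\partial_t\pi=\nu\Delta\pi+|\nabla\pi|^2+(k^\pi)_\mu,\qquad\frac{\mathrm d}{\mathrm dt}\la\mu,g*\mu\ra=\la\mu,(k^\pi)_\mu\ra .
\]
Their sum is $\cU_t[k_n^{\pi_t}]+o(1)$, because $K_n\to K$ in $L^1$. By \eqref{eq:dom}, \eqref{eq:R}, Lemma \ref{lem:energy}(ii) and \eqref{eq:coerc},
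\[
\mathcal E'(t)\le C\|\nabla^2\pi_t\|_\infty\big(\mathcal E(t)+C_2h_N\big)+o(1).
\]
By Lemma \ref{lem:fp}, $\int_0^\infty\|\nabla^2\pi_t\|_\infty\dd t<\infty$. Also $\mathcal E(0)=-\frac12\la\mu_0,g*\mu_0\ra+o(1)$. Gronwall's lemma and \eqref{eq:coerc} give
\[
H_n(t)+\E\,\cU_t[g_n]_+\le Ch_N+o(1),
\]
with $C$ independent of $t$. Finally let $n\to\infty$. Almost surely $X^{(n)}_t=X_t$ for large $n$, so lower semicontinuity of the entropy and Fatou's lemma conclude the proof.
\end{proof}

\begin{theorem}\label{thm:riesz}
Consider the repulsive Riesz model with $0\le\alpha\le d-2$ under Assumption \ref{ass:sing}. Let $h_N$ be given by \eqref{eq:h}, and put $\delta_N=\varepsilon_s(N/h_N)+h_N/\sqrt N$. For every $s>d/2$ there is a coupling of $\rho^N$ and $\rho$ such that
\[
\sup_{t\ge0}\E\|\rho^N_t-\rho_t\|_{-s}\le C\delta_N .
\]
If $s>d/2+1$, then also $\E\sup_{t\le T}\|\rho^N_t-\rho_t\|_{-s-1}\le C_T\delta_N$ for every $T$.

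In particular, the fluctuations have the Gaussian limit \eqref{eq:spde} whenever $\alpha<2d/3$. For the Coulomb potential and $s>d$, the rate is $N^{-1/2}$ if $d=2,3$, it is $N^{-1/2}\log N$ if $d=4$, and it is $N^{-1/6}$ if $d=5$.
\end{theorem}

\begin{proof}
By \eqref{eq:dom} and \eqref{eq:R},
\[
N\|R^N_t\|_{-q}^2\le C\sum_j(1+\lambda_j)^{2-q}\,\cU_t[k_j]^2,\qquad|k_j(x,y)|\le G(x-y).
\]
For $q>d/2+2$ the weights are summable. Lemma \ref{lem:energy}(ii) with $n=\infty$ and Proposition \ref{prop:entropy} then give Assumption \ref{ass:mf} on $[0,\infty)$. We may take $q<s+2$, and $q\le s+1$ if $s>d/2+1$. The other hypotheses of Theorem \ref{thm:main} were checked in \S\ref{sec:prelim}. By Proposition \ref{prop:init}, the initial fields can be coupled with error $C\varepsilon_s(N)\le C\delta_N$.

Finally, $h_N/\sqrt N\to0$ exactly when $\alpha<2d/3$, and $\delta_N\le2h_N/\sqrt N$ when $s>d$.
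\end{proof}

Proposition \ref{prop:opt}(i) applies to all the models of this section. For the vortex model and for $\alpha<d/2$, the distance $W_{H^{-s}}(\rho^N_t,\rho_t)$ therefore has the exact order $N^{1/2-s/d}$ whenever $d/2<s<d$ and $t>0$.

\appendix
\section{Auxiliary results}

\subsection{Concentration and entropy}

Let $\xi_1,\dots,\xi_N$ be i.i.d.\ centered vectors in a Hilbert space, with $\|\xi_i\|\le A$ and $\E\|\xi_i\|^2\le v$. Bernstein's inequality \cite[Theorem 3.4]{Pi} gives a universal $C$ such that, for $u>0$,
\begin{equation}\label{eq:bernstein}
\P\Big(\Big\|\frac1N\sum_i\xi_i\Big\|>C\Big(\sqrt{\frac{vu}N}+\frac{Au}N\Big)\Big)\le2e^{-u}.
\end{equation}
Let $Z$ be a function of $N$ independent variables that changes by at most $a/N$ when one variable is changed. McDiarmid's inequality \cite{McD} states that
\begin{equation}\label{eq:mcd}
\P(|Z-\E Z|\ge u)\le2e^{-2Nu^2/a^2}.
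\end{equation}
For a law $f$ on $(\T^d)^N$ and a measurable $Y\ge0$, the Donsker--Varadhan inequality reads
\begin{equation}\label{eq:dv}
\E_fY\le\cH(f|\mu^{\otimes N})+\log\E_\mu e^Y .
\end{equation}

\begin{lemma}\label{lem:sum}
Let $Y_j\ge0$ satisfy $\log\E_\mu e^{Y_j}\le A$, and let $w_j\ge0$ with $\sum_jw_j=1$. Then
\[
\E_f\Big(\sum_jw_jY_j^2\Big)^{1/2}\le\cH(f|\mu^{\otimes N})+A+1 .
\]
\end{lemma}

\begin{proof}
The function $y\mapsto e^{\sqrt{1+y}}$ is convex on $[0,\infty)$. Hence
\[
\exp\Big(\Big(\sum_jw_jY_j^2\Big)^{1/2}\Big)\le\sum_jw_je^{\sqrt{1+Y_j^2}}\le e\sum_jw_je^{Y_j}.
\]
Apply \eqref{eq:dv}.
\end{proof}

\subsection{The Fokker--Planck equation}

Estimates of the following kind are known \cite{GLM,CRS}. We recall the argument in a form that covers all our kernels.

\begin{lemma}\label{lem:fp}
Let $K$ be as in Section \ref{sec:appl}, and let $\mu_0$ be a smooth positive probability density. Then \eqref{eq:fp} has a unique global smooth solution. It satisfies $\inf_{t,x}\mu_t(x)>0$, and $\|\mu_t-1\|_{C^k}\le C_ke^{-c_kt}$ for every $k$.
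\end{lemma}

\begin{proof}
We have $K\in L^p$ for some $p>1$. Fix $r\ge\max(2,p/(p-1))$, so that $\|K*\mu\|_\infty\le C\|\mu\|_{L^r}$. The mild equation has a unique local solution in $L^r$ by a fixed point argument. It is smooth and positive by parabolic regularity and the maximum principle.

Since $\nabla\cdot K\ge-C$,
\[
\frac{\mathrm d}{\mathrm dt}\int\mu_t^r\le-c\int|\nabla\mu_t^{r/2}|^2+C\int\mu_t^r\le-\int\mu_t^r+C' .
\]
The last step uses the Gagliardo--Nirenberg inequality and $\int\mu_t=1$. So the solution is global, and the drift $K*\mu_t$ is bounded uniformly in time. The drift is at least as regular as $\mu_t$. Parabolic bootstrapping on time intervals of unit length therefore bounds every $C^k$ norm uniformly in $t$.

The operator $\Lambda=(\nabla\cdot K)*$ is nonnegative, so
\[
\frac{\mathrm d}{\mathrm dt}\int\mu_t\log\mu_t=-\nu\int\frac{|\nabla\mu_t|^2}{\mu_t}-\la\mu_t,\Lambda\mu_t\ra\le-\nu\int\frac{|\nabla\mu_t|^2}{\mu_t}.
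\]
The logarithmic Sobolev and Pinsker inequalities give exponential decay of $\|\mu_t-1\|_{L^1}$. Interpolation extends the decay to every $C^k$. Together with positivity on bounded time intervals, this gives the uniform lower bound.
\end{proof}

\end{document}
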